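# The TR-groups of the integers and the K-theory of $\mathbb Z[x]/(x^m)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the abelian groups $\mathrm{TR}^n_q(\mathbb Z;p)$, for all $n$, $q$ and $p$. We also identify the representation-graded groups $\mathrm{TR}^n_{q-\lambda}(\mathbb Z;p)$ and the relative $K$-groups of $\mathbb Z[x]/(x^m)$ and $\mathbb Z[x,y]/(xy)$. Their torsion is a sum of quotients of explicit subrings of the Witt vectors. This answers questions of Angeltveit, Gerhardt and Hesselholt and proves a conjecture of Angeltveit and Gerhardt.

## 1. Introduction

Let $p$ be a prime and $\lambda$ a finite-dimensional complex representation of the circle $\mathbb T$. Put
$$\mathrm{TR}^n_{q-\lambda}(A;p)=\pi_q\big(S^\lambda\wedge \mathrm{THH}(A)\big)^{C_{p^{n-1}}}.$$
These groups govern the $K$-theory of singular rings such as $A[x]/(x^m)$.

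### Previous results

Gerhardt [G] computed the representation-graded TR-groups of $\mathbb F_p$ in even degrees, and Angeltveit and Gerhardt [AG1] completed that calculation. It has since been extended to perfectoid rings [S, T].

For $\mathbb Z$, the groups with mod $p$ coefficients were computed in [AG1], following Bökstedt–Madsen [BöM], Rognes [Ro] and Tsalidis. Angeltveit, Gerhardt and Hesselholt [AGH] then showed that the integral groups are free of known rank in even degrees. For degree $q=2i-1$, put
$$w_k=i-\dim_{\mathbb C}\lambda^{C_{p^{k-1}}}\qquad(1\le k\le n).$$
If $w_1\le0$, the restriction map identifies the group with the one for $(w_2,\dots,w_n)$. So we assume throughout that $0<w_1\le\dots\le w_n$. We call such a $w$ a *weight sequence*; every weight sequence arises from some $i$ and $\lambda$. We use two results from [AGH, Theorem B and §2].

**(1.1)** The group $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)$ has order $p^{n(n-1)/2}w_1\cdots w_n$. Its prime-to-$p$ part is that of $\bigoplus_k\mathbb Z/w_k$.

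**(1.2)** For $\lambda=0$, its $p$-primary part has $n$ cyclic summands if $p^n\mid i$, and $n-1$ otherwise.

They also proved that $K_{2i+1}(\mathbb Z[x]/(x^m),(x))\cong\mathbb Z^{m-1}$ and that $K_{2i}(\mathbb Z[x]/(x^m),(x))$ has order $(mi)!\,(i!)^{m-2}$. They left the structure of the finite $K$-groups open, and wrote of the TR-groups: "It remains a very interesting problem to determine the structure of these groups."

The structure was known when forced by the order and the number of summands, and in some low degrees [AGH, §4], [AG2], [H, Theorem 18]. Riggenbach [Ri] later expressed the $K$-groups through prismatic cohomology and extended the order formula to number rings. Devalapurkar and Raksit [DR] described $\mathrm{THH}(\mathbb Z)$ at odd primes through the image of $J$. To my knowledge, the group structures have remained open.

### New results

**Theorem A.** *Suppose that $w_1,\dots,w_n$ all have the same $p$-adic valuation $v$. For $\lambda=0$ this always holds, with $v=v_p(i)$. Then the $p$-primary part of $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)$ is*
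$$
\begin{cases}
\displaystyle \mathbb Z/p^{v+1-n}\oplus\bigoplus_{v+2\le s\le v+n}\mathbb Z/p^s & \text{if } n\le v+1,\\[3ex]
\displaystyle \bigoplus_{v+1\le s\le v+n,\ s\ne n}\mathbb Z/p^s & \text{if } n\ge v+1,\text{ and } p>2\text{ or }v=0,\\[3ex]
\displaystyle \mathbb Z/2^{v+2}\oplus\bigoplus_{v+2\le s\le v+n,\ s\ne n+1}\mathbb Z/2^s & \text{if } n\ge v+1,\ p=2,\ v\ge1 .
\end{cases}
$$

By the $p$-typical decomposition [AGH, §2], this determines $\pi_*\mathrm{THH}(\mathbb Z)^{C_r}$ for every $r$.

To treat all $\lambda$, set
$$E_k=z^{p^{k-1}}-p,\qquad N_k=1+p+\dots+p^{k-1}.$$
For a finitely supported sequence of integers $a$, set $E^a=\prod E_k^{a_k}$ and $|a|=\sum a_kp^{k-1}$. For $a\in\mathbb Z_{\ge1}^M$, define the ring
$$W(a)=\{c\in\mathbb Z_p^M:\ \text{some } g\in\mathbb Z_p[z] \text{ satisfies } g\equiv c_k \bmod E_k^{a_k}\text{ for all }k\}.$$
The ring $W(1,\dots,1)$ is $W_M(\mathbb Z_p)$, with its ghost coordinates in reverse order.

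Given a weight sequence $w$ and $0\le e\le n$, choose $M$ with $p^M>|w|$. Let $a=(w_1,\dots,w_n,1,\dots,1)\in\mathbb Z^M$. Obtain $a'$ from $a$ by adding $1$ in the positions $n-e<k\le n$, and put
$$G_e(w)=W(a)/W(a').$$

**Theorem B.**

1. *We have $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)_{(p)}\cong G_n(w)$. Its quotient by the image of the Verschiebung $V^e$ is $G_e(w)$.*

2. *For all $m,i\ge1$,*
$$K_{2i}(\mathbb Z[x]/(x^m),(x))_{(p)}\cong\bigoplus_{1\le j\le mi,\ p\nmid j}G_e(w).$$
*In the $j$-th summand, $jp^{n-1}\le mi<jp^n$ and $w_k=i+1-\lceil jp^{n-k}/m\rceil$. We take $e=\min(v_p(m),n)$ if the prime-to-$p$ part of $m$ divides $j$, and $e=n$ otherwise.*

3. *For all $i\ge 0$,*
$$K_{2i+1}(\mathbb Z[x,y]/(xy),(x,y))_{(p)}\cong\bigoplus_{1\le j\le i,\ p\nmid j}G_n(w),$$
*where $jp^{n-1}\le i<jp^n$ and $w_k=i+1-jp^{n-k}$.*

4. *Put $\ell(s)=p+p^2+\dots+p^{v_p(s)}$, so that $\ell(s)=0$ for $p\nmid s$ and $\ell(0)=\infty$. Let $P_k\in\mathbb Q[z]$ be the polynomial of degree $<|a|$ that is $1$ modulo $E_k^{a_k}$ and $0$ modulo $E_l^{a_l}$ for $l\neq k$. Exactly $M$ integers $s$ satisfy $0\le s<|a|\le s+\ell(s)$. Let $R(a)$ be the $M\times M$ matrix whose $(s,k)$ entry is the coefficient of $z^s$ in $P_k$, and define $R(a')$ likewise. Then*
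$$G_e(w)\cong\operatorname{coker}\big(R(a)R(a')^{-1}:\mathbb Z_p^M\to\mathbb Z_p^M\big).$$

In (2), matrices of size at most $1+\log_p(2mi^2)$ suffice.

For example, take $p=2$, $w=(2,2)$ and $M=3$. Modulo $(1,1,1)$, the lattice $W(2,2,1)$ has basis $(0,4,2),(0,0,4)$, and $W(3,3,1)$ has basis $(0,16,4),(0,0,8)$. The quotient is $\mathrm{TR}^2_3(\mathbb Z;2)=\mathbb Z/8$, in agreement with Theorem A and [H].

**Theorem C.** *Let $1\le e<n$. Put $\theta=1$ if $0<(|w|\bmod p^{n-1})<N_{n-e}$, and $\theta=0$ otherwise.*

1. *The group $G_e(w)$ has exactly $n-1-\theta$ cyclic summands.*

2. *For $e=1$, we have $G_1(w)\cong(\mathbb Z/p)^{n-2-\theta}\oplus\mathbb Z_p/p^{1+\theta}w_n$.*

3. *The conjecture of [AG2, §4] holds:*
$$K_9(\mathbb Z[x,y]/(xy),(x,y))\cong(\mathbb Z/2)^2\oplus\mathbb Z/16\oplus(\mathbb Z/3)^2,$$
$$K_{13}(\mathbb Z[x,y]/(xy),(x,y))\cong(\mathbb Z/2)^2\oplus(\mathbb Z/8)^2\oplus(\mathbb Z/3)^2\oplus\mathbb Z/9\oplus(\mathbb Z/5)^2.$$

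For $n=1$ we have $G_1(w)=\mathbb Z_p/w_1$. So part (2) gives a closed formula for the $p$-primary part of $K_{2i}(\mathbb Z[x]/(x^p),(x))$ in every degree. For the dual numbers, the theorems give the following values; the first three are in [AGH].

| $2i$ | $K_{2i}(\mathbb Z[x]/(x^2),(x))$ |
|---|---|
| 2 | $\mathbb Z/2$ |
| 4 | $\mathbb Z/8\oplus\mathbb Z/3$ |
| 6 | $(\mathbb Z/2)^2\oplus\mathbb Z/4\oplus\mathbb Z/9\oplus\mathbb Z/5$ |
| 8 | $(\mathbb Z/2)^4\oplus\mathbb Z/8\oplus\mathbb Z/9\oplus\mathbb Z/5\oplus\mathbb Z/7$ |
| 10 | $(\mathbb Z/2)^3\oplus\mathbb Z/4\oplus\mathbb Z/8\oplus(\mathbb Z/3)^2\oplus\mathbb Z/9\oplus\mathbb Z/25\oplus\mathbb Z/7$ |

Outside the cases of Theorems A and C, our answer is the explicit matrix of Theorem B and not a closed list of invariant factors. We treat the gradings $q-\lambda$, which are the ones these $K$-groups require, and not arbitrary virtual representations.

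## 2. Prismatic complexes

Let $\mathfrak S=\mathbb Z_p[[z]]$, with $\varphi(z)=z^p$ and $I=(E_1)$, be the Breuil–Kisin prism. Let $A^\bullet$ be its Čech nerve in the absolute prismatic site of $\mathbb Z_p$. Write $\delta=\partial_0-\partial_1:A^0\to A^1$ for the first differential. We use two facts from Bhatt–Lurie [BL, §§2.4, 3.2–3.5].

**(P1)** The prism $\mathfrak S$ covers the final object, so $A^\bullet$ computes the cohomology of line bundles. The sequence $(p,z)$ is regular in each $A^s$.

**(P2)** For every $b\in\mathbb Z$, we have $R\Gamma(I^b/I^{b+1})\simeq[\mathbb Z_p\xrightarrow{\,b\,}\mathbb Z_p]$, in degrees $0$ and $1$.

Let $J_k=(\varphi^{k-1})^*I$ and $J^a=\bigotimes J_k^{a_k}$. On $A^s$, the ideal $J_k$ is generated by the image of $E_k$ under any structure map. For sequences $a\le a'$ and integers $b\le c$, put
$$C(a,a')=J^aA^\bullet/J^{a'}A^\bullet,\qquad C[b,c)=z^b\bar A^\bullet/z^c\bar A^\bullet,\qquad \bar A^\bullet=A^\bullet/p .$$
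The terms of $C(a,a')$ are $p$-complete and $p$-torsion-free, and $C(a,a')/p=C[|a|,|a'|)$.

By (P2), $C[b,c)$ has cohomology only in degrees $0$ and $1$. We write these groups as $H^0[b,c)$ and $H^1[b,c)$. They have the same finite dimension $\rho[b,c)$. Hence
$$C(a,a')\simeq[\mathbb Z_p^\rho\xrightarrow{B}\mathbb Z_p^\rho],\qquad B\equiv0\bmod p,\qquad\rho=\rho[|a|,|a'|).\tag{2.1}$$
We call $B$ the *minimal differential*. The module $H^1C(a,a')$ needs exactly $\rho$ generators.

Let $\epsilon_k$ be the $k$-th unit vector and $\mathbf 1_n=\epsilon_1+\dots+\epsilon_n$. For any finitely supported integer sequence $w$, put
$$C_n(w)=C(w,w+\mathbf 1_n),\qquad T_n(w)=H^1C_n(w).$$
If $k>n$, then $p^{k-1}>N_n$, so $E_k$ is $p$ times a unit modulo $E_1\cdots E_n$. Division by $p$ therefore gives an isomorphism of crystals
$$J_k/J_kJ^{\mathbf 1_n}\cong\mathcal O/J^{\mathbf 1_n}\qquad(k>n).\tag{2.2}$$
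Thus $C_n(w)$ depends only on $w_1,\dots,w_n$. We have the projection $F:C_n(w)\to C_{n-1}(w)$ and the map
$$V:C_{n-1}(w)\cong C(w+\epsilon_n,w+\mathbf 1_n)\subset C_n(w),$$
and $FV=p$. Since all the groups $H^2$ vanish, $F$ is surjective on $H^1$, and
$$T_n(w)/V^eT_{n-e}(w)=H^1C(w,w+\mathbf 1_n-\mathbf 1_{n-e}).\tag{2.3}$$

The following comparison uses the method of [BMS] and [Ri].

**Proposition 2.1.** *For the weight sequence $w$ of $(i,\lambda)$, there are isomorphisms $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)_{(p)}\cong T_n(w)$ that match the images of $V^e$.*

*Proof.* All spectra in this proof are $p$-completed. Write $Y(R)=\mathrm{THH}(R)$, and let $\mathbb C(s)$ be the character of $\mathbb T$ of degree $s$. Obtain $\mu$ from $\lambda$ by replacing each $\mathbb C(s)$ with $\mathbb C(ps)$. The map
$$\hat\Gamma:\mathrm{TR}^n_{q-\lambda}(\mathbb Z;p)\otimes\mathbb Z_p\to\pi_q(S^\mu\wedge Y(\mathbb Z_p))^{tC_{p^n}}$$
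commutes with transfers. It is an isomorphism for $q\ge2\dim\lambda$, by Tsalidis's theorem in the form of [HM, Addendum 9.1]; see [AG2, §4].

Choose a virtual representation $\alpha=\sum_{s=1}^{p^n}m_s\mathbb C(s)$ that restricts to $\mathbb C^i-\mu$ on $C_{p^n}$. Then $\sum_{p^k\mid s}m_s=w_k$ for $1\le k\le n$. We must compute $\pi_{-1}(S^{-\alpha}\wedge Y(\mathbb Z_p))^{tC_{p^n}}$.

Let $R$ be a $p$-torsion-free quasiregular semiperfectoid ring. Then $Y(R)$ is even and $\mathrm{TP}(R)$ is even periodic. The ring $D=\mathrm{TP}_0(R)$ is the Nygaard completion of the initial prism of $R$, and $(p,I)$ is regular on it [BMS, §7], [BS, §13]. Moreover $Y(R)^{tC_{p^k}}=\mathrm{TP}(R)/J^{\mathbf 1_k}$ [Ri, Lemma 3.1]. The cofibre sequence
$$(S^{-\mathbb C(s)}\wedge X)^{t\mathbb T}\to X^{t\mathbb T}\to X^{tC_s}$$
therefore identifies $\pi_0(S^{-\mathbb C(s)}\wedge Y(R))^{t\mathbb T}$ with the ideal $J_1\cdots J_{v_p(s)}D$. By the Thom isomorphism, sums of representations give tensor products of these invertible modules. Hence, naturally in $R$,
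$$\pi_0(S^{-\alpha}\wedge Y(R))^{tC_{p^k}}=J^wD/J^{w+\mathbf 1_k}D\qquad(k\le n).$$
The odd homotopy groups vanish. Adding $j\mathbb C(p^n)$ to $\alpha$ shows that $\pi_{2j}$ is given by the same formula with $w+j\mathbf 1_n$ in place of $w$.

On these modules, the transfer from $k=n-e$ to $k=n$ equals our $V^e$. Indeed, both are $D$-linear, and both give $p^e$ when followed by the projection. So their difference is killed by $J^{\mathbf 1_{n-e}}$ and by $J_{n-e+1}\cdots J_n$. The sum of these ideals contains $p^e$, and the target is torsion-free.

Now descend along a quasisyntomic cover $\mathbb Z_p\to R$. Descent holds by [BMS, Corollary 3.4 and Remark 3.5], because $S^{-\alpha}$ is a finite $C_{p^n}$-spectrum.

Nygaard completion does not change the cohomology of the resulting cosimplicial modules. This can be checked modulo $p$, where each line bundle is a power of $I\cong\mathcal O\{1-p\}$. There it follows from the Nygaard completeness of the Breuil–Kisin twisted prismatic cohomology of the regular ring $\mathbb Z_p$ [BM].

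By (2.1), the descent spectral sequence is concentrated in cohomological degrees $0$ and $1$. Thus $\pi_{-1}=T_n(w)$. ∎

For a weight sequence $w$, the map $V:T_{n-1}(w)\to T_n(w)$ is injective. Indeed, $H^1C(w,w+\epsilon_n)$ is finite by (1.1) and (2.3), so $H^0C(w,w+\epsilon_n)=0$ by (2.1).

## 3. Reduction modulo $p$

For $a\in\mathbb Z$, let $L(a)$ be the supremum of the $l\ge0$ for which some $x\in\mathbb F_p((z))$ of order $a$ satisfies $\delta x\in z^{a+l}\bar A^1$. The orders of the nonzero elements of $H^0[b,c)$ are exactly the $a\in[b,c)$ with $a+L(a)\ge c$. Hence
$$\rho[b,c)=\#\{a\in[b,c):a+L(a)\ge c\}.\tag{3.1}$$
The next statement is the pattern of differentials found by Bökstedt–Madsen and Rognes. We derive the form we need from (1.2).

**Proposition 3.1.** *We have $L(a)=\ell(a)$. Moreover, $\rho[b,b+N_n)$ equals $n$ if $p^n\mid b$, and $n-1$ otherwise.*

*Proof.* The condition on $x$ says that $\partial_0x/\partial_1x\equiv1 \bmod z^l$. Hence $\{a:L(a)\ge l\}$ is a subgroup of $\mathbb Z$, and $L(pa)\ge pL(a)$. By (P2), $L(a)\ge1$ exactly when $p\mid a$. So each of these subgroups is generated by a power of $p$, and $L(a)=L_k$ depends only on $k=v_p(a)$.

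If $0<L(a)<\infty$, then $p\mid a+L(a)$. Otherwise $H^1[a+L(a),a+L(a)+1)=0$, and we could improve $x$.

By (3.1), $\rho[b,b+N_n)$ is periodic in $b$ with period a power of $p$. The second assertion holds for $b=iN_n$ with $i>0$, by (1.2) and Proposition 2.1. Since $p\nmid N_n$, it holds for all $b$.

Let $p\mid b$, so that $p\nmid b+N_n$. By (3.1), the difference $\rho[b,b+N_n)-\rho[b+1,b+1+N_n)$ is $1$ if $L(b)\ge N_n$, and $0$ otherwise. Thus $L_k\ge N_n$ exactly when $k\ge n$. In particular, $L_k\le N_{k+1}-1=pN_k$.

Finally, average (3.1) for $c=b+N_n$ over a period of $b$. The result is the average of $\min(L(a),N_n)$, so
$$n-1+p^{-n}=\sum_{k=1}^{n-1}(p^{-k}-p^{-k-1})L_k+p^{-n}N_n .$$
The upper bounds $pN_k$ also satisfy this equation. Hence $L_k=pN_k$ for every $k$. ∎

## 4. Proof of Theorem B

The idea is to place our complex inside larger ones whose cohomology is torsion-free.

**Proposition 4.1.** *Let $a\in\mathbb Z_{\ge1}^M$ with $|a|<N_{M+1}$. Then $C(0,a)$ has zero minimal differential, of size $M$, and $H^0C(0,a)=W(a)$.*

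*Proof.* The function $c\mapsto\rho[0,c)$ is nondecreasing, because $H^1[0,c+1)\to H^1[0,c)$ is surjective. The complex $C[-1,0)$ is acyclic, so Proposition 3.1 gives
$$\rho[0,N_M)=M=\rho[-1,N_{M+1}-1)=\rho[0,N_{M+1}-1).$$
Since $N_M\le|a|<N_{M+1}$, we get $\rho[0,|a|)=M$.

After inverting $p$, the Chinese remainder theorem gives
$$(A^\bullet/J^a)[1/p]=\prod_k(A^\bullet/J_k^{a_k})[1/p].$$
The constants $\mathbb Q_p^M$ in degree $0$ are cocycles. Their intersection with $\mathfrak S/E^a=\mathbb Z_p[z]/E^a$ is $W(a)$. Thus $W(a)$ is a saturated submodule of $\mathfrak S/E^a$, of rank $M$, contained in $H^0$. By (2.1), $H^0$ has rank at most $M$, with equality only if $B=0$. Both assertions follow. ∎

Take $a$ and $a'$ as in the definition of $G_e(w)$. Then $|a'|\le|w|+N_M<N_{M+1}$, so the proposition applies to both. We obtain an exact sequence
$$W(a')\to W(a)\to H^1C(a,a')\to H^1C(0,a')\to H^1C(0,a)\to0 .$$
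The map $H^1C(0,a')\to H^1C(0,a)$ is a surjection of free modules of rank $M$, hence an isomorphism. So $H^1C(a,a')=G_e(w)$. Together with (2.2), (2.3) and Proposition 2.1, this proves (1).

For (4), note that $W(a)/p=H^0[0,|a|)$. By §3, the orders of its nonzero elements are exactly the $M$ integers $s$ in the statement. So the map $R(a):W(a)\to\mathbb Z_p^M$, which extracts those coefficients, is injective modulo $p$. It is therefore an isomorphism. The same holds for $a'$, and (4) follows.

For (2), write $m=p^{v_p(m)}m'$ and $\lambda_d=\mathbb C(1)\oplus\dots\oplus\mathbb C(d)$. We use the Hesselholt–Madsen exact sequence, its $p$-typical decomposition, and the injectivity of $V$, as given in [AGH, Introduction and §§2–3]. They express $K_{2i}(\mathbb Z[x]/(x^m),(x))_{(p)}$ as a sum over the $j$ prime to $p$. If $m'\nmid j$, the $j$-th term is
$$\lim_R\mathrm{TR}^n_{2i-1-\lambda_d}(\mathbb Z;p)_{(p)},\qquad d=\lfloor(jp^{n-1}-1)/m\rfloor .$$
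If $m'\mid j$, it is the cokernel of $V^{v_p(m)}$ into this group.

The restriction maps are isomorphisms once $d\ge i$. So the limit is attained at the largest $n$ with $jp^{n-1}\le mi$, and it vanishes if $j>mi$. For this $n$,
$$w_k=i-\lfloor d/p^{k-1}\rfloor=i+1-\lceil jp^{n-k}/m\rceil .$$
Now apply (1).

Likewise, [AG2, §§2–3] identifies the group in (3) with $\bigoplus_j\mathrm{TR}^n_{2i+1-\lambda_{jp^{n-1}}}(\mathbb Z;p)_{(p)}$, for the stated $j$ and $n$. Again (1) applies. ∎

## 5. A formula for a higher Bockstein

**Lemma 5.1.** *If $p^n\nmid b$, then $C_n(b\epsilon_1)$ has zero minimal differential, of size $n-1$.*

*Proof.* After inverting $p$, the complex is the sum over $1\le k\le n$ of the complexes attached to $J_1^b/J_1^bJ_k$. For $k\ge2$, this summand is $(A^\bullet/J_k)[1/p]$, which contains the cocycle $1$. So $H^0$ has rank at least $n-1=\rho[b,b+N_n)$. ∎

**Lemma 5.2.** *Let $w$ be a finitely supported integer sequence, and suppose $b=|w|$ is not divisible by $p^n$. Suppose that, for some $c\ge1$ and $\gamma\in\mathbb F_p[z^{-1}]$,*
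$$g:=E^w/E_1^b=(1-p/z)^{w_1-b}\prod_{k\ge2}(1-pz^{-p^{k-1}})^{w_k}\equiv1+p^c\gamma\pmod{p^{c+1}}.$$
*Then $\delta\gamma\in\bar A^1$, and the minimal differential $B$ of $C_n(w)$ is divisible by $p^c$. The reduction of $B/p^c$ is the map*
$$H^0[b,b+N_n)\to H^1[b,b+N_n),\qquad x\mapsto[x\,\delta\gamma],$$
*where $x\,\delta\gamma$ means $\partial_1x\cdot\delta\gamma$.*

*Proof.* The element $u=\partial_0g/\partial_1g$ is a unit of $A^1$. Its image in $(A^1/p^{c+1})[1/z]$ is $1+p^c\delta\gamma$. Since $(p,z)$ is regular, $u=1+p^c\kappa$ for some $\kappa\in A^1$ that reduces to $\delta\gamma$.

By Lemma 5.1, $x$ lifts to a cocycle $\tilde x$ of $C_n(b\epsilon_1)$. Then $g\tilde x$ lifts $x$ to $C_n(w)$, and in that complex
$$\delta(g\tilde x)=(u-1)\,\partial_1(g\tilde x)=p^c\kappa\,\partial_1(g\tilde x).$$
So the Bocksteins of order less than $c$ vanish, and the $c$-th is as stated. ∎

The next lemma will show that such classes are nonzero.

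**Lemma 5.3.** *Let $x\in\mathbb F_p((z))$ have order $a$, with $\delta x\in z^{a+l}\bar A^1$. Let $\gamma$ have a pole of order exactly $p^s$. Suppose that $x\,\delta\gamma\equiv\delta y\bmod z^c$, where $y$ has order greater than $a-p^s$. Then*
$$\min(c-a+p^s,\ l+1)\le N_{s+1}-1 .$$

*Proof.* The series $\gamma-y/x$ has order $-p^s$, and
$$\delta(\gamma-y/x)=\frac{x\,\delta\gamma-\delta y}{\partial_1x}-\partial_0y\cdot\delta(1/x).$$
The first term is divisible by $z^{c-a}$ and the second by $z^{-p^s+l+1}$. Now use $L(-p^s)=N_{s+1}-1$. ∎

## 6. A lemma on finite abelian groups

The *type* of $\bigoplus\mathbb Z/p^{d_j}$ is the multiset of the exponents $d_j$. In the cases we need, the relation $FV=p$ determines the type of $T_n$ from three data: the type of $T_{n-1}$, the order of $T_n$, and its smallest exponent.

**Lemma 6.1.** *Let $V:T'\to T$ be an injection and $F:T\to T'$ a surjection of finite abelian $p$-groups, with $FV=p$. Let $T'$ have type $1\le d_1\le\dots\le d_r$, where $r\ge1$ and $d_2=\infty$ if $r=1$. Suppose $T$ is generated by $r+1$ elements, and let $c\ge0$ be the smallest of its $r+1$ exponents. Define $f$ by $|T|=p^{r+f}|T'|$. Then:*

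1. *$c\ge\min(d_1-1,f)$.*
2. *If $c=d_1-1$ and $d_1<d_2$, then $T$ has type $(c,\ f+2,\ d_2+1,\dots,d_r+1)$.*
3. *If $1\le c=f\le d_1$ and $f<d_2$, then $T$ has type $(f,\ d_1+1,\dots,d_r+1)$.*
4. *If $2\le c=f+1\le d_1$, then $d_1=c$ and $T$ has type $(c,\ c,\ d_2+1,\dots,d_r+1)$.*

*Proof.* Write $T'=\operatorname{coker}(B:P'\to Q')$ and $T=\operatorname{coker}(X:P\to Q)$, with free $\mathbb Z_p$-modules of ranks $r$ and $r+1$ respectively. Lift $V$ and $F$ to chain maps.

Since $P'/p=T'[p]$, the map $V:P'\to P$ is a split injection. Since $Q'/p=T'/p$, the map $F:Q\to Q'$ is surjective. Choose bases in which these are the inclusion of, and the projection to, the first $r$ coordinates. On $P'$ we have $FV=p+hB$ for some homotopy $h$. The identities $FX=BF$ and $XV=VB$ now give
$$X=\begin{pmatrix}pB+BhB&Bx\\ yB&t\end{pmatrix}$$
for an integral column $x$, row $y$ and scalar $t$. The least valuation of an entry of $X$ is $c$. The matrix $U=1+hB/p$ is integral, and taking determinants gives
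$$v_p\big(t\det U-p^{-1}\,yB\operatorname{adj}(U)\,x\big)=f.\tag{6.1}$$
Write $\sim$ for equivalence of matrices over $\mathbb Z_p$.

(1) All entries other than $t$ have valuation at least $d_1$. If $v_p(t)<d_1-1$, then $d_1\ge2$ and $U\equiv1\bmod p$. In that case (6.1) gives $v_p(t)=f$.

(2) Here $v_p(t)=c$. Pivoting on $t$ gives $X\sim(t)\oplus p(B+BHB)$, where $H=h/p-xy/(pt)$. The matrix $p^{d_1}H$ is integral.

We may take $B=(p^{d_1})\oplus B''$ diagonal. The lower right block of $B+BHB$ is $B''(1+H''B'')=(1+B''H'')B''$. Both factors in parentheses are invertible, because $d_2>d_1$. The off-diagonal blocks have the form $uB''$ and $B''u'$ with $u,u'$ integral, so they can be cleared. Thus $X\sim(t)\oplus(t')\oplus pB''$, and the order of $T$ gives $v_p(t')=f+2$.

(3) Put $\eta=yB/p^f$. Suppose that $\eta$ and $Bx/p^f$ are both nonzero modulo $p$. The matrix $B/p^f$ has rank at most one modulo $p$. Hence $\eta x$ is a unit, and $U\equiv1+\xi\eta$ for some column $\xi$. It follows that $\eta\operatorname{adj}(U)\equiv\eta$. Then the left side of (6.1) equals $f-1$, a contradiction.

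The shape of $X$ is preserved by transposition, so we may assume $p\mid\eta$. Then
$$X=X_1\cdot\operatorname{diag}(p,\dots,p,1),\qquad X_1=\begin{pmatrix}B&0\\0&p^f\end{pmatrix}\begin{pmatrix}U&x\\ \eta/p&t/p^f\end{pmatrix}.$$
The last factor is integral, and it is invertible by (6.1). So $X_1\sim B\oplus(p^f)$. Since $c=f$, the last column of $X_1$ has an entry of valuation $f$. Pivoting on that entry gives $X_1\sim B'\oplus(p^f)$ and $X\sim pB'\oplus(p^f)$ with the same $B'$. By cancellation, $B'\sim B$.

(4) Here $U\equiv1\bmod p$, and (6.1) forces $v_p(yBx)=c$. So $d_1=c$. Decompose
$$P'=\mathbb Z_px\oplus\ker(yB),\qquad Q'=\mathbb Z_p\,p^{-c}Bx\oplus\ker y.$$
After rescaling, $B=(p^cu)\oplus B''$ with $u$ a unit, and $x,y$ are the first coordinate vectors. The $2\times2$ submatrix of $X$ on the indices $1$ and $r+1$ is $p^c$ times an invertible matrix. Pivoting on it leaves $pB''+B''h'B''$ with $h'$ integral. This is equivalent to $pB''$, because $p^2\mid B''$. ∎

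## 7. Proof of Theorem A

Extend $w$ by $w_k=w_n$ for $k>n$, and write $T_k=T_k(w_1,\dots,w_k)$. At stage $k$, put $b=\sum_{j\le k}w_jp^{j-1}$; it has valuation $v$. By (1.1),
$$|T_k|=p^{k-1+v}|T_{k-1}|.$$
By Proposition 3.1, $T_k$ has $k$ cyclic summands for $k\le v$, and $k-1$ for $k>v$. We apply Lemma 6.1 to $T_{k-1}\rightleftarrows T_k$.

**The range $k\le v+1$.** Here $r=k-1$ and $f=v$. Let $c_k$ be the smallest of $k$ exponents of $T_k$, so that $c_1=v$ and $c_{v+1}=0$. Lemma 6.1(1) gives $c_k\ge\min(c_{k-1}-1,v)$. Hence $c_k\ge v+1-k$. A strict inequality at any stage would persist and give $c_{v+1}>0$. So $c_k=v+1-k$.

By induction, Lemma 6.1(2) shows that $T_k$ has type $(v+1-k,\ v+2,\dots,v+k)$. This is the first formula of the theorem. At $k=v+1$ it agrees with the other two.

From now on let $k\ge v+2$, so that $r=k-2$ and $f=v+1$. Since $p^{k-1}\nmid b$, there is a multiple $a$ of $p^{k-1}$ with $b<a<b+p^{k-1}$. By Proposition 3.1, there is an $x$ of order $a$ with
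$$\delta x\in z^{a+N_k-1}\bar A^1 .\tag{7.1}$$
It defines a class in $H^0[b,b+N_k)$.

**The case $p>2$ or $v=0$.** For $p^v\mid u$, we have $(1-py)^u\equiv1-puy\bmod p^{v+2}$. Also $p^{v+1}\mid w_1-b$. So Lemma 5.2 applies with $c=v+1$ and
$$\gamma=-\sum_{j=2}^k(w_j/p^v)\,z^{-p^{j-1}},$$
which has a pole of order exactly $p^{k-1}$.

Suppose $[x\,\delta\gamma]=0$. Then $x\,\delta\gamma\equiv\delta y\bmod z^{b+N_k}$ for some $y$ of order at least $b>a-p^{k-1}$. Lemma 5.3 gives $N_k\le N_k-1$, a contradiction. So the smallest exponent of $T_k$ is exactly $v+1$.

By Lemma 6.1(3), the type of $T_k$ arises from that of $T_{k-1}$ by adding $1$ to each exponent and adjoining $v+1$. (If $r=0$, then $T_2=\mathbb Z/p$ by its order.) This proves the second formula by induction.

**The case $p=2$, $v\ge1$.** For $2^v\mid u$, we now have $(1-2y)^u\equiv1+2u(y+y^2)\bmod2^{v+2}$. So Lemma 5.2 applies with $c=v+1$ and
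$$\gamma=\sum_{j=2}^k\big(z^{-2^{j-1}}+z^{-2^j}\big)=z^{-2}+z^{-2^k}.$$
We claim that the Bockstein of order $v+1$ vanishes.

The space $H^0[b,b+N_k)$ has dimension $k-1$. The image of $V$ in it has dimension $k-2$ and consists of elements of order at least $b+2^{k-1}$. So this image and $x$ span the space. By induction, all exponents of $T_{k-1}$ are at least $v+2$, so the Bockstein vanishes on the image of $V$. It remains to treat $x$, which we do for each term of $\gamma$ separately.

For the term $z^{-2^k}$, apply Lemma 5.2 to $w'=(b-2^k)\epsilon_1+\epsilon_{k+1}$. Here $|w'|=b$ and $g\equiv1+2z^{-2^k}\bmod4$. By (2.2) and Lemma 5.1, $C_k(w')$ has zero minimal differential. Hence $[x\,\delta(z^{-2^k})]=0$.

For the term $z^{-2}$, note that $a$ and $b$ are even, so $a\ge b+2$ and $xz^{-2}$ has order at least $b$. By (7.1),
$$x\,\delta(z^{-2})\equiv\delta(xz^{-2})\pmod{z^{b+N_k-1}}.$$
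So this class dies under the surjection $H^1[b,b+N_k)\to H^1[b,b+N_k-1)$. Since $C[b-1,b)$ is acyclic, the target is $H^1[b-1,b-1+N_k)$. It has dimension $k-1$, as does the source. The surjection is therefore an isomorphism, and the class is zero. This proves the claim.

Thus the smallest exponent $c$ of $T_k$ is at least $v+2$. The smallest exponent of $T_{k-1}$ is $d_1=v+2$ by induction. If $c>v+2$, then in the proof of Lemma 6.1 both $t$ and $yB$ would be divisible by $2^{v+3}$, contradicting (6.1). So $c=v+2=f+1$.

Lemma 6.1(4) now gives the type of $T_k$: remove one $v+2$ from the type of $T_{k-1}$, add $1$ to the other exponents, and adjoin $v+2$ twice. This proves the third formula by induction. ∎

## 8. Proof of Theorem C

**(1)** Put $b=|w|$ and $c=b+N_n-N_{n-e}$. By (2.3), we must evaluate $\rho[b,c)$. Write $\ell_k=pN_k$, with $\ell_0=0$, and let $m_k(l)$ be the number of multiples of $p^k$ in $[c-l,c)$.

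For $1\le k\le n-2$, the integers of valuation $k$ contribute
$$m_k(\ell_k)-m_{k+1}(\ell_k)=1+m_k(\ell_{k-1})-m_{k+1}(\ell_k)$$
to (3.1). These terms sum to $n-2-m_{n-1}(\ell_{n-2})$. Every multiple of $p^{n-1}$ in $[b,c)$ also contributes, which adds $1+m_{n-1}(c-b-p^{n-1})$.

The total is $n-1$ minus the number of multiples of $p^{n-1}$ in $[b+p^{n-1}-N_{n-e}+1,\ b+p^{n-1})$. That number is $\theta$.

**(2)** Let $Q=G_1(w)=H^1C(w,w+\epsilon_n)$. Its order is the $p$-part of $p^{n-1}w_n$, by (1.1) and the injectivity of $V$. In view of (1), it suffices to show that $pQ$ is cyclic.

The ring $\mathfrak S/E_n$ is a discrete valuation ring with uniformizer $z$. In it, $E_k$ has valuation $p^{k-1}$ for $k<n$, and $p$ has valuation $p^{n-1}$. Hence, modulo $J_n$, there are isomorphisms of crystals $J_k\cong J_1^{p^{k-1}}$ and $J_1^{p^{n-1}}\cong\mathcal O$. So $Q$ is unchanged if we replace $w$ by
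$$w'=b'\epsilon_1+w_n\epsilon_n,\qquad b'=|w|\bmod p^{n-1}.$$

The module $T_{n-1}(w')$ is free. Its rank $r$ is $n-2$ if $b'\ne0$, by Lemma 5.1, and $n-1$ if $b'=0$, by Proposition 4.1. In either case, Proposition 3.1 shows that $T_n(w')$ is generated by $r+1$ elements. So the kernel of the surjection $F:T_n(w')\to T_{n-1}(w')$ is cyclic.

For every $u\in T_n(w')$, the element $pu-VFu$ lies in this kernel. Hence $pQ$ lies in the image of the kernel in $Q=T_n(w')/VT_{n-1}(w')$, and is cyclic.

**(3)** In [AG2, §4], the conjecture is reduced to two statements at $p=2$:
$$T_3(1,3,4)\cong\mathbb Z/2\oplus\mathbb Z/16,\qquad T_3(3,5,6)\cong\mathbb Z/2\oplus\mathbb Z/8 .$$
Each group has the stated order and two cyclic summands. So it suffices to show that the first Bockstein is nonzero. In both cases Lemma 5.2 applies with $c=1$ and $\gamma=z^{-2}$.

For $(1,3,4)$ the interval is $[23,30)$. Take $x$ of order $24$ with $\delta x\in z^{30}\bar A^1$. If $[x\,\delta\gamma]=0$, Lemma 5.3 gives $\min(8,7)\le2$, which is false.

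For $(3,5,6)$ the interval is $[37,44)$. Take $x$ of order $42$ with $\delta x\in z^{44}\bar A^1$. Suppose that $x\,\delta\gamma\equiv\delta y\bmod z^{44}$, with $y$ of order at least $37$. Then $y$ defines an element of $H^0[37,42)$. By Proposition 3.1, this space is spanned by a series of order $40$ whose coboundary is divisible by $z^{54}$. Subtracting a multiple of that series, we may assume that $y$ has order at least $42$. Lemma 5.3 then gives $\min(4,3)\le2$, which is again false. ∎
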